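\documentclass[english,aps,preprint]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Maximal $HZ$ and $HHZ$ signals of a $Z'$ boson at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gauge boson $Z'$ of an extra $U(1)'$ symmetry can appear as a resonance in $pp\to HZX$ and $pp\to HHZX$. We find the largest possible rates of both processes, at leading order in the couplings and for a heavy $Z'$. For arbitrary scalar multiplets, the two modes together take at most one half of the bosonic $Z'$ width. For any number of doublets and singlets, we obtain the maximal $HZ$ cross section in closed form from the $Z'$ width, the $\rho$ parameter and the $HWW$ coupling. Explicit three-doublet models show that neither bound can be lowered. At $M_{Z'}=4$ TeV and a relative width of $5.6\%$, the maximal $HHZ$ rate is four times the maximal $HZ$ rate. A leptophobic model with no $Z$--$Z'$ mixing has an $HHZ$ branching ratio of $20$--$36\%$. The signal threshold of an earlier study, which found an $HHZ$ reach of $1.5$--$1.8$ TeV, is met in this model up to $3.1$--$3.7$ TeV.
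\end{abstract}

\pacs{12.60.Cn, 12.60.Fr, 14.70.Pw}

\maketitle

\section{Introduction}

Since its discovery \cite{ATLAS2012,CMS2012}, the 125 GeV Higgs boson $H$ has become a tool in searches for physics beyond the standard model (SM). If the scalar fields carry an extra $U(1)'$ charge, the associated $Z'$ boson \cite{Langacker09} acquires an $HZZ'$ coupling. It can then be found through Higgs final states even when it has no leptonic decays \cite{Barger09}.

Ar\i, \c{C}ak\i r and Kuday \cite{Ari14} studied $pp\to HZX$ and $pp\to HHZX$ in a leptophobic (LP) model and in the $\eta$ (ETA) model, with one Higgs boson. For 100 fb$^{-1}$ at $\sqrt s=14$ TeV they found a mass reach of $1.9$--$2.0$ TeV in $HZ$ and $1.5$--$1.8$ TeV in $HHZ$. Their $HHZ$ rate is about $2\%$ of their $HZ$ rate at 1.5 TeV. The $HZ$ channel has since been explored well beyond these masses. CMS excludes two heavy vector triplet benchmarks below 3.5 and 3.7 TeV in this channel \cite{CMS21}; see also \cite{ATLAS22,CMS26}.

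The predicted rates depend strongly on the Higgs sector. Decays of a $Z'$ to additional scalars have long been known in $E_6$ models \cite{Gunion88,Deshpande88}, and unitarity sum rules for heavy-vector couplings are given in \cite{Abe15,Bento23}. Cascades through scalars were proposed as a source of triboson resonances in \cite{AS15,AS16}. Leptophobic models with three or more doublets and no $Z$--$Z'$ mixing were studied in \cite{Chiang15}. The closest work to ours is \cite{AS22}, which maximizes several other multiboson rates by a numerical scan of one two-doublet model. To our knowledge, the maximal $HZ$ and $HHZ$ rates for a general Higgs sector have not been determined.

In this work we determine them. Section II derives the bounds, Eqs.~(\ref{eq:half}), (\ref{eq:hz}), (\ref{eq:maxsum}) and (\ref{eq:maxhz}), for any charges, scalar masses, CP phases and kinetic mixing. Section III constructs models which show that the bounds are optimal, and evaluates their LHC rates. The $HHZ$ mode can be a leading decay of a $Z'$ whose $HZ$, $WW$ and dilepton signals are all negligible.

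\section{The Production Cross Section}

We consider $SU(2)_L\times U(1)_Y\times U(1)'$ with a renormalizable scalar sector, and write $M=M_{Z'}$ and $v=246$ GeV. We make two approximations throughout.

First, we take $v/M\to0$ at fixed field content, with bounded dimensionless couplings and with all masses and vacuum values at most of order $M$. The additional scalars may be light, comparable in mass to the $Z'$, or too heavy to be produced.

Second, we work at leading order in the couplings, with narrow resonances. The $HHZ$ final state then arises from two successive two-body decays. The nonresonant three-body decay, which gives the $2\%$ ratio of \cite{Ari14}, is of higher order.

We collect all real scalar fields in a vector $\phi$. The $Z$ and $Z'$ act on it through commuting real antisymmetric matrices $t_Z$ and $Q$, which include the gauge couplings. Kinetic mixing only adds a multiple of hypercharge to $Q$. Each mass eigenstate is a unit vector in this space, and so is the Goldstone boson $G=t_Z\langle\phi\rangle/m_Z$. The scalar kinetic term gives
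\begin{equation}
L_{HZZ'}=-2m_Z\,(H\cdot QG)\,HZ_\mu Z'^\mu .
\end{equation}
For one doublet, $H\cdot QG$ is the product $g_{Z'}z[H]$ of \cite{Ari14}.

We measure partial widths in the units $w_F=48\pi\,\Gamma(Z'\to F)/M$. The total width is $w=w_f+w_b$, the sum of a fermionic and a bosonic part. By the equivalence theorem \cite{Cornwall74,Lee77}, longitudinal $W$ and $Z$ bosons may be replaced by their Goldstone bosons, while two-body modes with transverse bosons vanish as $v/M\to0$. The width into two real scalars $i\ne j$ is therefore
\begin{equation}
w_{ij}=T_{ij}^2,\qquad T_{ij}=Q_{ij}\left[(1-x_i-x_j)^2-4x_ix_j\right]^{3/4},\qquad x_i=\frac{m_i^2}{M^2},
\end{equation}
with $T_{ij}=0$ for closed channels. The indices run over all scalars except the Goldstone boson of the $Z'$, which becomes a SM singlet in the limit. For an antisymmetric matrix we write $|T|^2=\sum_{i<j}T_{ij}^2$. This sum is the same in every orthonormal basis, and $w_b=|T|^2$.

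The phase-space factor is continuous, so the operator $T$ depends continuously on the scalar mass matrix divided by $M^2$. That matrix is $SU(2)_L\times U(1)_Y$ invariant up to terms of order $v/M$. In the limit, $T$ therefore commutes with the SM generators.

Let $T_0$ be the restriction of $T$ to the electrically neutral $SU(2)_L$ singlets, and $T_1$ its restriction to the neutral components of all other multiplets. By Schur's lemma, applied to the complexified space, $T$ acts in the same way on all $2I+1$ components of the multiplets of given isospin $I$ and hypercharge. At most one of these components is neutral. Hence
\begin{equation}
w_b\ge2|T_1|^2+|T_0|^2. \label{eq:schur}
\end{equation}

Our first bound holds for arbitrary multiplets. Write $H=H_0+H_1$ for the singlet and nonsinglet parts of $H$. If $H$ is at most half singlet, $|H_0|^2\le1/2$, then
\begin{equation}
w_{HZ}+w_{HHZ}\le\tfrac12\,w_b. \label{eq:half}
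\end{equation}

To prove it, note that a cascade to $HHZ$ is either $Z'\to Zj$ with $j\to HH$, or $Z'\to Hj$ with $j\to HZ$. Each secondary branching ratio is at most one. Summing over all pairs that contain $G$ or $H$, and counting the pair $HG$ once, gives
\begin{equation}
w_{HZ}+w_{HHZ}\le|TG|^2+|TH|^2-(H\cdot TG)^2 .
\end{equation}
The vector $G$ has no singlet part. Put $H_1=t\hat H$, where $\hat H$ is a unit vector orthogonal to $G$ and $0<t\le1$. The right-hand side equals
\begin{equation}
|T_1G|^2+t^2\left[|T_1\hat H|^2-(G\cdot T_1\hat H)^2\right]+|T_0H_0|^2 .
\end{equation}
The bracket is nonnegative, so we may replace $t$ by 1. In a basis containing $G$ and $\hat H$, the first two terms are then a sum of $T_{ij}^2$ over distinct pairs, and cannot exceed $|T_1|^2$. For the same reason, the last term is at most $|H_0|^2|T_0|^2\le|T_0|^2/2$. Equation (\ref{eq:half}) now follows from Eq.~(\ref{eq:schur}).

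The $HZ$ mode obeys a stronger bound when only doublets and singlets have vacuum values. Let $n$ be the unit vector along the doublet vacuum values $v_i$, let $z_i$ be the doublet charges, and define
\begin{equation}
g_0=n\cdot QG=g_{Z'}\sum_iz_i\frac{v_i^2}{v^2},\qquad \kappa=H\cdot n,\qquad \bar\kappa=\sqrt{1-\kappa^2}.
\end{equation}
We choose the signs of the $Z'$ and $H$ fields so that $g_0,\kappa\ge0$. Both parameters are measurable. The $HWW$ coupling is $\kappa$ times its SM value. The off-diagonal entry of the $Z$--$Z'$ mass matrix has magnitude $m_Zvg_0$, so that at tree level
\begin{equation}
\Delta\rho=g_0^2v^2/M^2,\qquad w_{WW}=g_0^2. \label{eq:rho}
\end{equation}
Our second bound is
\begin{equation}
w_{HZ}\le\left(\kappa g_0+\frac{\bar\kappa}{2}\sqrt{w_b-2g_0^2}\right)^2. \label{eq:hz}
\end{equation}

For the proof, let $J$ be the hypercharge rotation of the doublets by $90^\circ$ for which $G=Jn$. It commutes with $T$, and $J^2=-1$. Both $G$ and $n$ are massless on the scale $M$, so $n\cdot TG=g_0$. We can thus write
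\begin{equation}
TG=g_0n+re,\qquad Tn=-JTG=-g_0G-rJe,
\end{equation}
where $r\ge0$ and $e$ is a unit vector orthogonal to $n$ and $G$. The vectors $n,G,e,Je$ are orthonormal. The pairs $(n,G)$, $(e,G)$ and $(n,Je)$ give $|T_1|^2\ge g_0^2+2r^2$, so Eq.~(\ref{eq:schur}) yields $4r^2\le w_b-2g_0^2$. Since $|H\cdot e|\le\bar\kappa$, we also have $|H\cdot TG|\le\kappa g_0+\bar\kappa r$. Together these prove Eq.~(\ref{eq:hz}).

In particular, without $Z$--$Z'$ mixing the $HZ$ branching ratio is at most $(1-\kappa^2)/4$. This is $1.5\%$ for $\kappa=0.97$.

We now turn to production. The narrow-width cross section is linear in the squared quark couplings \cite{Carena04}, so
\begin{equation}
\sigma_F\equiv\sigma(pp\to Z'X\to FX)=k\,\frac{w_f\,w_F}{w}. \label{eq:sigma}
\end{equation}
The factor $k$ depends on $M$, on $\sqrt s$ and on the ratios of the fermion couplings. It does not depend on their overall size or on the scalar sector. Using $w_fw_b\le w^2/4$ and Eq.~(\ref{eq:half}), we find
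\begin{equation}
\sigma_{HZ}+\sigma_{HHZ}\le\frac{kw}{8}=6\pi k\,\frac{\Gamma_{Z'}}{M}. \label{eq:maxsum}
\end{equation}
For the $HZ$ mode alone, the result is
\begin{equation}
\sigma_{HZ}\le\frac{k\,u\,(R+3\kappa g_0)^3}{32\,w\,(R+\kappa g_0)},\qquad u=w-2g_0^2,\qquad R=\sqrt{\kappa^2g_0^2+2\bar\kappa^2u}. \label{eq:maxhz}
\end{equation}

To derive it, put $w_b=2g_0^2+4y^2$ with $0\le y\le\sqrt u/2$. Equations (\ref{eq:hz}) and (\ref{eq:sigma}) give $\sigma_{HZ}\le kP(y)/w$, where
\begin{equation}
P=(u-4y^2)(\kappa g_0+\bar\kappa y)^2,\qquad
\frac{dP}{dy}=2(\kappa g_0+\bar\kappa y)(\bar\kappa u-4\kappa g_0y-8\bar\kappa y^2).
\end{equation}
The maximum is at $y_*=(R-\kappa g_0)/(4\bar\kappa)$, and substitution gives Eq.~(\ref{eq:maxhz}). The case $\bar\kappa=0$ follows by continuity.

At $y_*$, the derivatives of $P$ with respect to $g_0$ and $\bar\kappa$ have the signs of $2\kappa y_*-\bar\kappa g_0$ and $\kappa y_*-\bar\kappa g_0$. Both are nonnegative if $w\ge(6+8\bar\kappa^2/\kappa^2)g_0^2$. In this range, which includes all cases below, upper limits on $g_0$ and $\bar\kappa$ may be inserted directly in Eq.~(\ref{eq:maxhz}).

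\section{Parameter Space Analysis}

The bounds hold for all fermion charges, including those of the LP and ETA models. To show that they are optimal, we use the leptophobic model of Table~\ref{tab:charges}. All SM fermions get their masses from renormalizable Yukawa couplings to $\Phi_0$. As in \cite{AS22}, we take the spectator sector that cancels the anomalies to be too heavy to appear in $Z'$ decays. Neglecting quark masses, $w_f=72g_q^2$.

\begin{table}
\caption{Couplings to the $Z'$ boson, with $g_{Z'}$ included. The $\Phi_i$ are doublets of hypercharge $1/2$, $S$ is a complex singlet and $\chi$ is a real singlet.\label{tab:charges}}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
quarks ($L$ and $R$) & leptons & $\Phi_0$ & $\Phi_+$ & $\Phi_-$ & $S$ & $\chi$\\
\hline\hline
$g_q$ & $0$ & $0$ & $z$ & $-z$ & $z$ & $0$\\
\hline
\end{tabular}
\end{table}

Given $g_0\ge0$ and $r>0$, set $z^2=g_0^2+2r^2$. The matrix
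\begin{equation}
\hat Q=\begin{pmatrix}g_0&r&0\\ r&0&r\\ 0&r&-g_0\end{pmatrix}
\end{equation}
has eigenvalues $0,\pm z$. Let $O$ be an orthogonal matrix with $O\,{\rm diag}(0,z,-z)\,O^T=\hat Q$. With $v_S=\langle S\rangle$, define the $U(1)'$ neutral doublets
\begin{equation}
(D_1,D_2,D_3)^T=O\,(\Phi_0,\;S^*\Phi_+/v_S,\;S\Phi_-/v_S)^T .
\end{equation}
The null vector of $\hat Q$ gives $\Phi_0=(rD_1-g_0D_2-rD_3)/z$. We take the potential
\begin{equation}
V=\lambda_S(|S|^2-v_S^2)^2+m'^2|D_3|^2+m^2|D_2|^2+\frac1{2v^2}\sum_{a,b=1}^3C_{ab}X_aX_b, \label{eq:V}
\end{equation}
where $\lambda_S>0$, $C$ is a real positive definite matrix, and
\begin{equation}
\begin{split}
X_1&=\sum_i|\Phi_i|^2-\frac{v^2}2,\qquad X_3=v\chi,\\
X_2&=\frac zr\left(|\Phi_+|^2-|\Phi_-|^2\right)-\frac{g_0}r\sum_i|\Phi_i|^2+\xi\chi^2 .
\end{split}
\end{equation}
This potential is gauge invariant, of degree four and nonnegative. It vanishes at $|S|=v_S$, $|D_1|^2=v^2/2$, $D_2=D_3=\chi=0$, which is therefore the global minimum. There $M^2=2z^2v_S^2+O(v^2)$.

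We choose $m'>M$, a radial $S$ mode with mass of order $M$, and $m^2$ and $C$ of order $v^2$. In the variables $D_a$, the first two terms of Eq.~(\ref{eq:V}) contain no light field. The heavy fields thus decouple as $v/M\to0$, leaving $D_1$, $D_2$ and $\chi$. The $Z'$ couples to the light doublets through the upper $2\times2$ block of $\hat Q$, so
\begin{equation}
w_b=2g_0^2+4r^2. \label{eq:wb}
\end{equation}

Write the neutral components as $D_1^0=(v+h_1)/\sqrt2$ and $D_2^0=(h_2+iA)/\sqrt2$. The pseudoscalar $A$ and the charged scalar have mass $m$. To first order in the fields, $(X_1,X_2,X_3)=v(h_1,h_2,\chi)$. The CP-even mass-squared matrix is then ${\cal M}=C+m^2{\rm diag}(0,1,0)$. Every positive definite $\cal M$ can be obtained in this way, provided that
\begin{equation}
m^2({\cal M}^{-1})_{22}<1, \label{eq:pos}
\end{equation}
which is the condition for $C>0$.

For the $HZ$ mode, choose $\cal M$ so that $H=\kappa h_1+\bar\kappa h_2$. Then $w_{HZ}=(\kappa g_0+\bar\kappa r)^2$, and by Eq.~(\ref{eq:wb}) equality holds in Eq.~(\ref{eq:hz}). Taking $r=y_*$ and $72g_q^2=w-w_b$ gives equality in Eq.~(\ref{eq:maxhz}). For $\bar\kappa=0$ this is understood as the limit $r\to0$.

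For the $HHZ$ mode, take $g_0=0$, so that there is no $Z$--$Z'$ mixing and $D_2$ has no Yukawa couplings. Take $\xi\ne0$ and, in the basis $(h_1,h_2,\chi)$, the eigenstates
\begin{equation}
\begin{split}
H&=(\kappa,\ \bar\kappa\sin\varphi,\ \bar\kappa\cos\varphi),\\
H'&=(0,\ \cos\varphi,\ -\sin\varphi),\\
H''&=(-\bar\kappa,\ \kappa\sin\varphi,\ \kappa\cos\varphi),
\end{split}
\end{equation}
with $\varphi$ and $\bar\kappa$ small but nonzero. The masses $m=280$ GeV, $m_{H'}=300$ GeV and $m_{H''}=400$ GeV satisfy Eq.~(\ref{eq:pos}) for small $\varphi$.

The state $H'$ has no $h_1$ component, so it does not couple to $WW$, $ZZ$ or fermions. At $\varphi=0$ the potential contains the term $C_{22}\xi\bar\kappa^2H'H^2/v$, and this coupling stays nonzero for small $\varphi$. The only tree-level two-body decay of $H'$ is therefore $H'\to HH$. Likewise, the only such decay of $A$ is $A\to HZ$, whose amplitude is proportional to $\bar\kappa\sin\varphi$. The decays $Z'\to ZH'$ and $Z'\to HA$ then give
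\begin{equation}
w_{HHZ}\ge r^2(\cos^2\varphi+\kappa^2)=\tfrac14(\cos^2\varphi+\kappa^2)\,w_b .
\end{equation}
Letting $\varphi,\bar\kappa\to0$ after $v/M\to0$, we obtain $w_{HHZ}\to w_b/2$. With $w_f=w_b$, the $HHZ$ mode alone comes arbitrarily close to the bound (\ref{eq:maxsum}). Since $g_0=0$ and $\kappa\to1$ here, tighter limits on these two parameters cannot lower the maximal $HHZ$ rate.

Most of this rate survives without the singlet $\chi$ and its special mixing. Keep $g_0=0$, drop $\chi$, and replace the last term of Eq.~(\ref{eq:V}) by $m_H^2(X_1+\epsilon X_2)^2/2v^2$. The vacuum is unchanged, and $D_2$ is an almost inert doublet of the kind studied in \cite{Gao19}. To first order in $\epsilon$,
\begin{equation}
H=h_1-\delta\,h_2,\qquad H'=h_2+\delta\,h_1,\qquad \delta=\frac{\epsilon\,m_H^2}{m^2-m_H^2},\qquad m_{H'}=m .
\end{equation}
The CP-even cubic terms are $m_H^2(h_1^3+h_1h_2^2+3\epsilon h_1^2h_2+\epsilon h_2^3)/2v$. They contain $\delta\,(3m^2-2m_H^2)H'H^2/2v$. The couplings of $H'$ to gauge bosons and fermions are $\delta$ times those of a SM Higgs boson. In units of $\delta^2m^3/32\pi v^2$, its widths are
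\begin{equation}
\Gamma_{HH}=(3-2a_H)^2\beta_H,\qquad \Gamma_{WW}=2F_W,\qquad \Gamma_{ZZ}=F_Z,\qquad \Gamma_{t\bar t}=12a_t\beta_t^3,
\end{equation}
where $a_i=m_i^2/m^2$, $\beta_i=\sqrt{1-4a_i}$ and $F_i=\beta_i(1-4a_i+12a_i^2)$.

For $m=500$ GeV these widths are $7.16$, $1.71$, $0.82$ and $0.54$. Thus ${\rm BR}(H'\to HH)=0.70$, independently of $\delta$, while $A$ still decays to $HZ$. It follows that $w_{HHZ}=0.425\,w_b$, which is $85\%$ of the maximum. We take $\delta=0.02$ and fix $r\simeq1$ by $w_b=4r^2(1-m^2/M^2)^3=4$. Then
\begin{equation}
{\rm BR}(Z'\to HHZ)=\frac{1.70}{4+72g_q^2}=
\begin{cases}0.20,& g_q=0.25,\\ 0.36,& g_q=0.10.\end{cases} \label{eq:bench}
\end{equation}
At these points $\kappa=0.9998$ and ${\rm BR}(Z'\to HZ)\lesssim10^{-4}$. The $WW$ and dilepton widths vanish at tree level. The charged scalars give an accompanying $WWH$ signal with $w_{WWH}=w_b/2$.

The third doublet is what separates this model from that of \cite{AS22}. With two doublets of couplings $0$ and $z$, one has $r^2=g_0(z-g_0)$, so the $HHZ$ rate at $\kappa=1$ vanishes together with the mixing. For light scalars and $\kappa=1$, that model has $w_{HHZ}/w_b\le\sin^2\beta\cos^2\beta$, where $\tan\beta$ is the ratio of vacuum values. This is at most $2.2\%$ for its benchmark values $\tan\beta\ge6.6$, compared with $42.5\%$ here.

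We obtain the factor $k$ from published cross sections. At $\sqrt s=13$ TeV, the neutral boson of heavy vector triplet model A has $\sigma_A=1.12\times10^4$, $100$ and $4.37$ fb for $M=1.0$, $2.6$ and $4.0$ TeV \cite{ATLAS18}. Its chiral couplings satisfy $g_L^2+g_R^2=(0.55/2)^2$ for every quark flavor. In our model this sum is also flavor independent, and equals $2g_q^2=w_f/36$. The parton luminosities cancel in the ratio, and $k=\sigma_A/2.72$.

Table~\ref{tab:rates} gives the resulting rates. For the $HZ$ bound we use $\Delta\rho\le7\times10^{-4}$ and $\kappa\ge0.97$, which are approximately the $2\sigma$ ranges of \cite{PDG24,ATLASHiggs}. This assumes that other new contributions do not cancel the shift in Eq.~(\ref{eq:rho}). It gives $g_0\le0.279$ at 2.6 TeV and $g_0\le0.430$ at 4.0 TeV. The maximal $HHZ$ rate exceeds the maximal $HZ$ rate by factors of about 7 and 4 at these masses.

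\begin{table}
\caption{Leading-order cross sections in fb at $\sqrt s=13$ TeV for a leptophobic $Z'$ with universal vector couplings to quarks. Limits from direct searches are not imposed.\label{tab:rates}}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\Gamma_{Z'}/M$ & $M=2.6$ TeV & $M=4.0$ TeV\\
\hline\hline
Maximal $\sigma_{HZ}$, $\kappa=1$ & $5.6\%$ & 2.8 & 0.28\\
\hline
Maximal $\sigma_{HZ}$, $\kappa\ge0.97$ & $5.6\%$ & 5.4 & 0.40\\
\hline
Maximal $\sigma_{HHZ}$ & $5.6\%$ & 39 & 1.7\\
\hline
$\sigma_{HHZ}$ from Eq.~(\ref{eq:bench}), $g_q=0.25$ & $5.6\%$ & 33 & 1.4\\
\hline
$\sigma_{HHZ}$ from Eq.~(\ref{eq:bench}), $g_q=0.10$ & $3.1\%$ & 9.5 & 0.42\\
\hline
\end{tabular}
\end{table}

To compare mass ranges, we adopt the signal threshold of \cite{Ari14}. There the ETA model reaches $3\sigma$ in the $2l+4b$ final state with 100 fb$^{-1}$ at $M=1.5$ TeV, where $\sigma_{HHZ}=2.78$ fb. We interpolate $\ln k$ quadratically through the three published masses. The model of Eq.~(\ref{eq:bench}) then stays above 2.78 fb up to
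\begin{equation}
M\simeq3.7\ {\rm TeV}\quad(g_q=0.25),\qquad M\simeq3.1\ {\rm TeV}\quad(g_q=0.10),
\end{equation}
already at 13 TeV. With 3000 fb$^{-1}$ at $M=4$ TeV, the two points give about 100 and 30 events in $2l+4b$ before selection. Here we use ${\rm BR}(Z\to ee,\mu\mu)=0.067$ and ${\rm BR}(H\to b\bar b)=0.58$.

These mass values compare signals of equal rate and are not exclusion limits. We have not computed the acceptance for the boosted cascades or the reducible backgrounds, and we have not recast inclusive boson-plus-jet searches. Dijet searches also probe the point $g_q=0.25$ in this mass range. At $g_q=0.10$ the quark-pair rate is 22 times smaller, and it lies below that of the model in \cite{AS22}, which has the same $g_q$ and passes the dijet and $t\bar t$ limits considered there at 2 TeV.

\section{Conclusions}

We have extended the study of $pp\to HZX$ and $pp\to HHZX$ from individual benchmarks to $U(1)'$ models with general Higgs sectors. At leading order for a heavy $Z'$, the maximal rates are given by Eqs.~(\ref{eq:maxsum}) and (\ref{eq:maxhz}), and models with a stable vacuum show that both are optimal. The $\rho$ parameter and the $HWW$ coupling restrict the $HZ$ rate, but they leave the maximal $HHZ$ rate unchanged.

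In a simple three-doublet model, $20$--$36\%$ of all $Z'$ bosons decay to $HHZ$ while the $HZZ'$ coupling is negligible. At equal signal rate, this roughly doubles the $HHZ$ mass range of \cite{Ari14}. Limits on $HZ$, $WW$ and dilepton resonances do not bound this signal, which motivates a dedicated search for $HHZ$ resonances in the multi-TeV range.

\end{document}
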